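\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\A{{\mathbb A}}
\def\G{{\mathbb G}}
\def\kk{{\bf k}}
\def\cO{{\cal O}}
\def\cF{{\cal F}}
\def\cI{{\cal I}}
\def\cK{{\cal K}}
\newcommand{\stat}[2]{\par\medskip\noindent{\bf #1}\ {\it #2}\par\medskip}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\pf}[1]{\par\smallskip\noindent{\it #1}\ }

\begin{document}
\title{Dense algebraic orbits on certain varieties with trivial canonical class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

One of the few ways to produce many rational points on a variety $X$ with trivial canonical class is to iterate a dominant rational map $f:X\dasharrow X$ of degree $d>1$. Voisin \cite{V} constructed such maps, in arbitrarily large dimension, on varieties of linear subspaces of cubic hypersurfaces.

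\medskip

Amerik and Campana \cite{AC} proved that a map without non-constant invariant rational function has a Zariski dense orbit, if the ground field is uncountable. They deduced that, over such a field, rational points are potentially dense as soon as $K_X=0$, $Pic(X)=\Z$ and $d>1$ (\cite{AC}, Proposition 4.8). They asked whether a dense orbit can also be found over $\bar\Q$. For general $X$, the expected positive answer is now called the Zariski dense orbit conjecture (see also \cite{MS}, \cite{ABR}).

\medskip

The conjecture is known, for example, for abelian varieties \cite{GS}, \cite{Xi}, for regular endomorphisms of smooth projective surfaces \cite{Xi}, and for birational maps over $\bar\Q$ whose first dynamical degree exceeds the third \cite{MX}. For the variety of lines of a cubic fourfold, potential density was proved in \cite{AV} for sufficiently general cubics, and in \cite{ABR} in Picard number one. Recently Xu \cite{Xu} proved it for all hyperk\"ahler fourfolds with $b_2\geq5$ that have a self-map of degree $>1$ and are covered by Lagrangian abelian surfaces.

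\medskip

We answer the question of Amerik and Campana in the setting of their Proposition 4.8, in every dimension and with no further hypothesis on $f$. Let $\kk$ be an algebraically closed field of characteristic zero, for instance $\bar\Q$.

\stat{Theorem 4.1}{Let $X$ be a smooth projective variety over $\kk$, with $K_X\equiv0$ and Picard number one. Every dominant rational map $f:X\dasharrow X$ of degree $>1$ has a Zariski dense orbit in $X(\kk)$.}

For hyperk\"ahler manifolds, the hypothesis on the Picard number can be dropped.

\stat{Theorem 5.1}{Let $X$ be a projective irreducible hyperk\"ahler manifold over $\kk$, and $f:X\dasharrow X$ a dominant rational map of degree $>1$. Either $f$ has a Zariski dense orbit in $X(\kk)$, or an iterate of $f$ maps each generic fibre of a rational Lagrangian fibration to itself.}

The conjecture therefore holds for all non-invertible self-maps of these manifolds. Theorem 5.1 uses the hyperk\"ahler SYZ theorem, proved in the recent preprints \cite{EM} and \cite{O}; Theorem 4.1 does not.

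Over a number field, the varieties of Theorem 4.1 thus have potentially dense rational points. So do those of Theorem 5.1 with $b_2\geq5$, because Gong \cite{Go} has treated the ones with a rational Lagrangian fibration. This extends Xu's density theorem to all dimensions and removes its covering hypothesis.

\medskip

Xu observed that Hilbert irreducibility can force the closure of an orbit to be {\it totally} invariant. We use this idea in Section 3. Our main task is then geometric: to show that totally invariant subvarieties, whose degrees have no a priori bound, cannot be dense. We prove the following criterion, valid on any variety. Its terms are defined below.

\stat{Theorem 2.1}{Let $f$ be a dominant rational self-map of degree $>1$ of a complex projective variety $X$. Suppose that

(a) the Galois closure of some iterate of $f$ is of general type;

(b) $f$ preserves no differential equation.

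\noindent Then the union of the totally invariant proper subvarieties is not Zariski dense in $X$.}

The idea is as follows. If a totally invariant $Z$ is not covered by curves of small degree, it has large Seshadri constants. A Wronskian taken at two points of the same fibre of $f$ then shows that $f|_Z$ has very little ramification compared with the degree of $Z$. This forces the jet differentials given by Demailly's theorem \cite{D} on the Galois closure to vanish over $Z$.

In Section 4 we deduce (b) from the Bochner principle. The method needs ramification, and says nothing about birational maps. We do not prove the conjecture for arbitrary $X$.

\head{Notation and terminology:}

\smallskip

For our purposes we may assume that $\kk\subset\C$ has finite transcendence degree. Geometric statements are over $\C$. Varieties are irreducible. ``Generic'' means outside a proper closed subset, and ``very general'' means outside countably many. An open subset is {\it big} if its complement has codimension $\geq2$. We write $D\leq D'$ if $D'-D$ is $\Q$-linearly equivalent to an effective divisor.

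An {\it endomorphism} is a dominant rational self-map. We say that $f$ has {\it property (D)} if each dense open subset of $X$ contains the well-defined and Zariski dense orbit of a point of $X(\kk)$. This property is birational. It holds for $f$ if it holds for an iterate of $f$, or for a lift of $f$ to a finite cover.

Let $U_f\subset X_{reg}$ be the largest open subset over which $f$ is an \'etale covering $U'_f\to U_f$ of degree $d=\deg f$, with $U'_f$ open in $X$. A subvariety $Z$ is {\it totally invariant} if it meets $U_f$ and the preimage of $Z\cap U_f$ is $Z\cap U'_f$. Then $f|_Z$ is an endomorphism of degree $d$, and $Z$ is totally invariant under all iterates. If $d>1$, then $Z$ has positive dimension and is not of general type.

The {\it Galois closure} $Y(f)$ is a smooth projective model of the Galois closure of $\C(X)$ over $f^*\C(X)$. It has a generically Galois morphism $\pi$ to $X$ and $d$ {\it sheets} $p_1,\dots,p_d:Y(f)\to X$, with $fp_i=\pi$. The Galois group permutes the sheets faithfully.

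We denote by $J_kX\to X_{reg}$ the bundle of $k$-jets of maps $(\C,0)\to X$, and by $J_k^*X$ the open subset of jets of immersions. The functions on $J_kX$ of weight $m$ form the Green--Griffiths bundle $E_{k,m}$. It has a filtration with graded pieces
$$Sym^{l_1}\Omega^1\otimes\dots\otimes Sym^{l_k}\Omega^1,\qquad l_1+2l_2+\dots+kl_k=m.$$
A {\it differential equation} is a non-empty closed subset $\Sigma\subsetneq J_k^*X$, with $k\geq1$, all of whose components dominate $X$. It is {\it preserved} by $f$ if $f$ sends the jets of $\Sigma$ based in $U'_f$ into $\Sigma$.

\section{Totally invariant subvarieties}

We prove Theorem 2.1. The statement is birational, so we take $X$ smooth, of dimension $n$, with a very ample divisor $L$. The main step is the following alternative.

\stat{Proposition 2.2}{Suppose that $d>1$ and that $Y(f)$ is of general type. There are integers $D$ and $k$, a dense open subset $U\subset X$ and a closed subset $\Theta\subsetneq J_kX$ such that every totally invariant $Z$ meeting $U$ has one of the following properties:

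1. the curves of degree $\leq D$ contained in $Z$ are Zariski dense in $Z$;

2. $J_kZ\subset\Theta$.}

It rests on an estimate that involves only $Z$ and $f|_Z$. On a polarized normal projective variety, $\deg$ and $\mu_{max}$ denote the degree and the maximal slope, and sheaves are considered on big open subsets of the smooth locus. Recall that $\mu_{max}$ is additive on tensor products, and is multiplied by the degree under finite pull-back.

\stat{Lemma 2.3}{Given $n$, $d\geq2$ and $C\geq1$, there is a constant $c$ with the following property. Let $Z$ be a projective variety of dimension $r\leq n$, with an ample divisor $L$. Let $g$ be an endomorphism of $Z$ of degree $d$, with $g^*L\leq CL$ on a resolution of its graph. Let $\beta\geq1$ be an integer such that the Seshadri constant of $L$ at a very general point exceeds $2\beta+2$. Then $Y(g)$ has a polarized normal projective model $S$ on which
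$$\mu_{max}(\Omega^1_S)\leq\frac c\beta\,\deg\pi^*L .$$}

\pf{Proof:} We keep the notation $L$ for the pull-back to a smooth model of $Z$, and write $K$ for the canonical class of that model. Put $t=2(r+1)/\beta$.

\head{Osculating bundles:}
Let $y\in Y(g)$ be very general. Blow up two of the points $p_i(y)$, with exceptional divisors $E,E'$. By hypothesis, $L-\alpha E$ and $L-\alpha E'$ are nef for some $\alpha>2\beta+2$. Hence $L-(\beta+1)(E+E')$ is ample. By Serre vanishing, for $b$ large, $V=H^0(Z,bL)$ generates the jets of order $s=\beta b$ simultaneously at any two of the points $p_i(y)$. By semicontinuity, this holds for generic $y$.

For $0\leq a\leq s$, let $O_a\subset V^*\otimes\cO$ be the saturated image of the dual of the bundle of $a$-jets of sections of $bL$. It has rank $\binom{a+r}r$. Choose a smooth model $Z'$ of $Z$ on which all the $O_a$ are subbundles. For a local vector field $\partial$ and $a<s$ we have
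\begin{equation}\partial O_a\subset O_{a+1};\label{osc}\end{equation}
this holds generically, hence everywhere. The divisor $W=-\det O_s$ is base point free. Put $\nu=\binom{s+r}{r+1}$. The bundle of $s$-jets has graded pieces $Sym^a\Omega^1\otimes bL$, so its determinant is $\nu K+\binom{s+r}r bL=\nu(K+\frac t2L)$. Therefore
\begin{equation}0\leq W\leq\nu\,(K+\tfrac t2L).\label{wr}\end{equation}

\head{The polarization:}
By (\ref{wr}), $K+tL$ is big. Since $tL$ is $\Q$-linearly equivalent to a big klt boundary, $K+tL$ has a log canonical model $Z_c$ (\cite{BCHM}, Theorem 1.2). So, on every sufficiently high smooth model of $Z$, and we may assume that $Z'$ is one,
$$K+tL\sim_\Q P+F.$$
Here $P$ is the pull-back of an ample $\Q$-divisor on $Z_c$, and $F$ is effective and exceptional over $Z_c$. Every effective divisor equivalent to $\lambda(P+F)$ contains $\lambda F$. Consequently a semiample divisor that is $\leq\lambda(K+tL)$ is $\leq\lambda P$.

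This applies to $W$. It also applies to $g^*P$: on a resolution of $g$ we have $g^*K\leq K$, so that
$$g^*P\leq g^*(K+tL)\leq K+CtL\leq 2C(K+tL),$$
the last inequality coming from $K+\frac t2L\geq0$. We obtain
\begin{equation}W\leq\nu P,\qquad g^*P\leq2CP.\label{comp}\end{equation}
Put $\ell=L\cdot P^{r-1}>0$. As $Z$ is not of general type, $P-tL$ is not big. Siu's criterion (\cite{L}, Theorem 2.2.15) gives
\begin{equation}P^r\leq rt\ell.\label{siu}\end{equation}

\head{Slopes on $Z_c$:}
Polarize $Z_c$ by $P$. Then $\deg K_{Z_c}=P^r-t\ell\leq rt\ell$. We claim that $\mu_{max}(T_{Z_c})\leq t\ell$.

Let $\cF\subset T_{Z_c}$ be the maximal destabilizing subsheaf, and $q$ its rank. We may assume that its slope is positive. The bracket $\Lambda^2\cF\to T_{Z_c}/\cF$ then vanishes for reasons of slope, so $\cF$ is a foliation. Restricting jets to its leaves gives a quotient of the bundle of $s$-jets, with graded pieces $Sym^a\cF^*\otimes bL$ for $0\leq a\leq s$. This quotient is generically generated by $V$. Its determinant, a positive multiple of $\det\cF^*+\frac{q+1}\beta L$, is thus effective. Hence $\deg\cF\leq t\ell$, and the claim follows.

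A saturated subsheaf of $\Omega^1_{Z_c}$ has degree $\deg K_{Z_c}$ plus the degree of its annihilator in $T_{Z_c}$. Therefore
\begin{equation}\mu_{max}(\Omega^1_{Z_c})\leq2rt\ell.\label{slope}\end{equation}

\head{Ramification:}
Let $\pi:S\to Z_c$ be the normalization of $Z_c$ in the Galois closure, and $e\leq d!$ its degree. Polarize $S$ by $\pi^*P$, so that $\deg\pi^*L=e\ell$. We view the sheets as rational maps $p_i:S\dasharrow Z'$. By (\ref{comp}) and (\ref{siu}),
\begin{equation}\deg p_i^*P=\frac ed\,P\cdot(g^*P)^{r-1}\leq(2C)^{r-1}rt\,e\ell.\label{sheet}\end{equation}
For $i\neq j$, the subbundles $p_i^*O_s$ and $p_j^*O_s$ of $V^*\otimes\cO_S$ are generically in direct sum, by the choice of $V$. Exterior product gives a non-zero map
$$w_{ij}:\det p_i^*O_s\otimes\det p_j^*O_s\longrightarrow\Lambda^\bullet V^*\otimes\cO_S .$$
Let $R$ be the reduced ramification divisor of $\pi$, and $E$ one of its components. A non-trivial element of the Galois group fixes $E$ pointwise. So two different sheets $p_i,p_j$ agree on $E$. We show that $w_{ij}$ vanishes to order at least $\nu$ along $E$.

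Work near a generic point of $E$, where $E$ has a local equation $\eta$. Take coordinates on $Z'$ near the common image point, and write $z,z'$ for $p_i,p_j$ in these coordinates. Thus $z'-z=O(\eta)$. If $u$ is a local section of $O_a$, Taylor's formula reads
$$u(z')=\sum_{|I|\leq s-a}\frac{(z'-z)^I}{I!}\,\partial^Iu(z)+O(\eta^{s-a+1}).$$
By (\ref{osc}), the sum is a section of $p_i^*O_s$. Apply this to a local basis of $O_s$ adapted to the flag $(O_a)$. The order of $w_{ij}$ along $E$ is then at least
$$\sum_{a=0}^s(s-a+1)\binom{a+r-1}{r-1}=\binom{s+r+1}{r+1}\geq\nu .$$
It follows that $\nu R\leq\sum_{i<j}(p_i^*W+p_j^*W)$. With (\ref{comp}) and (\ref{sheet}), this gives
$$\deg R\leq d^2(2C)^{r-1}rt\,e\ell .$$
Finally, $\Omega^1_S\subset\pi^*\Omega^1_{Z_c}\otimes\cO(eR)$ in codimension one. By (\ref{slope}),
$$\mu_{max}(\Omega^1_S)\leq\big(2+d!\,d^2(2C)^{r-1}\big)\,rt\,e\ell .$$
Since $t=2(r+1)/\beta$, the lemma is proved.

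\medskip

\pf{Proof of Proposition 2.2:} Demailly's theorem \cite{D} states that, for any line bundle $A$ on a projective manifold of general type, $E_{k,m}\otimes A^{-1}$ has a non-zero section for suitable $k,m\geq1$. Choose such a section $\omega$ on $Y(f)$, with $A=\pi^*L$.

Let $p$ and $q=fp$ be the projections of a resolution of the graph of $f$. Choose $C\geq1$ and an effective divisor equivalent to $Cp^*L-q^*L$. Let $U\subset U_f$ be a dense open subset disjoint from the image of this divisor under $q$, over which $q$ and $\pi$ are \'etale coverings. Let $\Theta\subsetneq J_kX$ be the closure of the image of the zero locus of $\omega$ in $J_k(\pi^{-1}U)$.

Let $Z$ be totally invariant and meet $U$, and put $g=f|_Z$. Then $g^*L\leq CL$, and any component $\tilde Z$ of $\pi^{-1}(Z\cap U)$ is birational to $Y(g)$. Let $c$ be the constant of Lemma 2.3. Fix an integer $\beta>mc$, and then $D$ with $D^{1/n}/n>2\beta+2$. These numbers do not depend on $Z$. Suppose that $Z$ has neither of the two properties.

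Since 1 fails, cutting with hyperplanes shows that the subvarieties of $Z$ of positive dimension and degree $\leq D$ all lie in a proper closed subset. By \cite{EKL}, Theorem 3.1, if $(L^{\dim Z_1}\cdot Z_1)^{1/\dim Z_1}\geq\alpha\dim Z_1$ for all positive-dimensional $Z_1$ not contained in such a subset, the Seshadri constant at a very general point is at least $\alpha$. Here we can take $\alpha=D^{1/n}/n$. So Lemma 2.3 applies, and provides a model $S$ of $\tilde Z$.

Since 2 fails, $\omega$ pulls back to a non-zero section of $E_{k,m}\otimes\pi^*L^{-1}$ on a big open subset of $S$. Its leading term for the filtration embeds $\pi^*L$ in $(\Omega^1_S)^{\otimes m'}$ for some $1\leq m'\leq m$. Hence
$$0<\deg\pi^*L\leq m'\mu_{max}(\Omega^1_S)\leq\frac{mc}\beta\deg\pi^*L,$$
contrary to the choice of $\beta$.

\medskip

\pf{Proof of Theorem 2.1:} Apply Proposition 2.2 to the iterate given by (a). Let ${\cal C}\subset J_k^*X$ be the set of jets of local parametrizations of curves of degree $\leq D$ at their smooth points. These curves form a bounded family. So $\cal C$ is constructible, of dimension $\leq h+k$ with $h$ independent of $k$. We may increase $k$, replacing $\Theta$ by its preimage, and assume $k\geq h$.

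Suppose that the conclusion fails. For some $r$ with $1\leq r<n$, the totally invariant $r$-dimensional subvarieties $Z$ meeting $U$ are then dense. In the bundle of $k$-jets of immersions $(\C^r,0)\to X$, let $\cal W$ be the closure of the set of jets with values in one of the $Z_{reg}$. It dominates $X$. By total invariance, ${\cal W}|_{U'_f}$ is the preimage of ${\cal W}|_{U_f}$.

Let $\Gamma$ be the variety of $k$-jets of immersions $(\C,0)\to(\C^r,0)$; it has dimension $rk$. Consider the composition map
$$\Phi:{\cal W}\times\Gamma\longrightarrow J_k^*X .$$
The function $\xi\mapsto\dim\Phi^{-1}(\xi)$ is constructible and invariant under $f$. Let $\delta$ be its generic value. If the locus where it differs from $\delta$ dominated $X$, the dominating components of its closure would form a differential equation preserved by $f$. By (b), this does not happen. So over some dense open subset of $X$, to which we now restrict everything, all fibres of $\Phi$ are non-empty of dimension $\delta$. In particular
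$$\dim{\cal W}+rk=n(k+1)+\delta .$$
Consider the constructible sets
$${\cal W}_1=\{\zeta\in{\cal W}:\Phi(\zeta,\Gamma)\cap{\cal C}\neq\emptyset\},\qquad {\cal W}_2=\{\zeta\in{\cal W}:\Phi(\zeta,\Gamma)\subset\Theta\}.$$
By Proposition 2.2, their union is dense in $\cal W$. The $k$-dimensional group of reparametrizations acts freely on $\Gamma$ and preserves $\cal C$. Hence $\dim{\cal W}_1+k\leq h+k+\delta$, and
$$\dim{\cal W}_1\leq\dim{\cal W}+h-n-(n-r)k<\dim{\cal W}.$$
Also $\dim{\cal W}_2+rk\leq\dim\Theta+\delta$, so $\dim{\cal W}_2<\dim{\cal W}$. This contradiction proves the theorem.

\medskip

A product never satisfies (b), so we need a complement.

\stat{Corollary 2.4}{If each $(X_j,f_j)$ satisfies the hypotheses of Theorem 2.1, its conclusion holds for $(\prod X_j,\prod f_j)$.}

\pf{Proof:} Let $Z$ be totally invariant and meet $\prod U_{f_j}$. Its projections to the partial products are totally invariant. By Theorem 2.1, after discarding the $Z$ that lie in a fixed proper closed subset, we may assume that $Z$ dominates each $X_j$. We show that $Z$ is the whole product.

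Let $Z'$ be its image in $\prod_{j\geq2}X_j$, and $f'=\prod_{j\geq2}f_j$. For generic $z\in Z'$, the fibre $Z_z\subset X_1$ is generically the preimage of $Z_{f'(z)}$ under $f_1$. Since $\deg f_1>1$, these fibres are not finite. Let $q\geq1$ be their dimension. The $k$-jets of immersed curves in the fibres, at points where $Z\to Z'$ is smooth, form a variety of dimension $\dim Z+qk$. If $q<\dim X_1$ and $k$ is large, the closure of its image in $J_k^*X_1$ is a differential equation preserved by $f_1$. So $Z=X_1\times Z'$, and we conclude by induction.

\section{Algebraic points with a dense orbit}

The argument of this section is the one used by Xu \cite{Xu} for orbits of abelian surfaces. We give it for points.

\stat{Proposition 3.1}{Let $f$ be an endomorphism of a variety $X$ over $\kk$. Suppose that, for each $N\geq1$, the proper subvarieties totally invariant under $f^N$ are not Zariski dense. Then $f$ has property (D).}

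\pf{Proof:} Let $U\subset X$ be dense and open. We may assume that $U$ is smooth and affine and that $f$ is \'etale on it. We use the $p$-adic interpolation of orbits (\cite{A}, \cite{P}; see \cite{Xi}, Section 3, for finitely generated fields). It provides a finitely generated field of definition $\kk_0\subset\kk$, a dense embedding of $\kk_0$ in a $p$-adic field $\kk_v$, an iterate $F=f^N$ and a non-empty open subset ${\cal B}\subset U(\kk_v)$ with the following property. For $x\in\cal B$, the $f$-orbit of $x$ stays in $U$, and the coordinates of $F^m(x)$ are power series in $m$ that converge on $\Z_p$.

Let $\Xi\subsetneq X$ be closed and contain all proper subvarieties totally invariant under $F$. Choose a generically finite dominant map $\phi:X\dasharrow\A^n$ over $\kk_0$. The image of $\cal B$ under $\phi F$ contains a ball. Every Hilbert subset of $\kk_0^n$ meets $\Z^n$ (\cite{La}, Chapter 9); after an affine change of coordinates, it therefore meets every ball.

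So there is $u\in\kk_0^n\cap\phi F({\cal B})$, outside any prescribed proper closed subset, whose fibre under $\phi F$ is irreducible over $\kk_0$. Let $x\in\cal B$ lie over $u$. It is algebraic over $\kk_0$, and we regard it as a point of $X(\kk)$. We may assume that $y=F(x)$ is in $U_F\setminus\Xi$. By the choice of $u$, the fibre $F^{-1}(y)$ is a single Galois orbit over $\kk_0(y)$.

Let $Z$ be the closure of the $F$-orbit of $y$. A non-zero power series converging on $\Z_p$ has finitely many zeros there. Hence $Z$ is irreducible and contains $x$. It is defined over $\kk_0(y)$, so it contains all of $F^{-1}(y)$. It is also smooth at $y$: some $F^m(y)$ is a smooth point of $Z$, and $dF^m$ injects $T_yZ$ into $T_{F^m(y)}Z$.

Consider the \'etale covering $F^{-1}(Z\cap U_F)\to Z\cap U_F$. Its source is smooth at the points of $F^{-1}(y)$, and all of them lie on the component $Z\cap U'_F$. Every component surjects onto $Z\cap U_F$, so there is no other. Thus $Z$ is totally invariant under $F$. As $y\notin\Xi$, we have $Z=X$.

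\section{Endomorphisms of $K$-trivial varieties}

\stat{Theorem 4.1}{Let $X$ be smooth and projective, with $K_X\equiv0$ and Picard number one. Every endomorphism of $X$ of degree $>1$ has property (D).}

With Section 5 in mind, we allow singularities in the intermediate steps. Let $X$ be projective, with canonical singularities and $K_X\equiv0$. By the decomposition theorem (\cite{Be} in the smooth case, \cite{HP} in general), $X$ has a finite cover, \'etale in codimension one (``quasi-\'etale''), of the form $A\times\prod X_j$. Here $A$ is abelian, and each $X_j$ is an irreducible Calabi--Yau or irreducible symplectic variety. Quasi-\'etale covers of $X_j$ are of the same type. We say that $X$ is {\it of abelian type} if there is no $X_j$, and {\it without abelian factor} if $A=0$.

Consider first a product $\hat X=\prod X_j$. Let $H_j$ be $SL(V_j)$ or $Sp(V_j)$ according to the type of $X_j$, where $\dim V_j=\dim X_j$, and put $H=\prod H_j$. We use the following form of the Bochner principle \cite{GGK}. The sheaf on $\hat X_{reg}$ associated with a representation of $H$ is polystable of degree zero. Its sections correspond to the invariant vectors, and its saturated subsheaves of degree zero to the subrepresentations. The same holds on quasi-\'etale covers of $\hat X$.

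\head{The Bochner principle for jets:}
Let $G_j$ be the group of $k$-jets of automorphisms of the germ $(V_j,0)$ that preserve the volume form, respectively the symplectic form. Put $G=\prod G_j$. The $k$-jets of product charts compatible with these forms make up a principal $G$-bundle ${\cal R}\to\hat X_{reg}$. The next lemma is close to results of Song \cite{So} on compact Ricci-flat manifolds.

\stat{Lemma 4.2}{Every equivariant holomorphic map $\varphi$ from $\cal R$ to a finite-dimensional algebraic representation $V$ of $G$ is constant.}

\pf{Proof:} Write $G=H\ltimes G_u$ with $G_u$ unipotent. The Lie algebra of $G_u$ is the sum of the spaces ${\mathfrak g}_{j,i}$, $2\leq i\leq k$, of homogeneous vector fields of degree $i$ on $V_j$ that are divergence-free, respectively Hamiltonian. Each ${\mathfrak g}_{j,i}$ is an irreducible $H_j$-module. Since $[x^2\partial_y,y^i\partial_x]\neq0$, we get $[{\mathfrak g}_{j,2},{\mathfrak g}_{j,i}]={\mathfrak g}_{j,i+1}$. So, for $k\geq2$, the abelianization of $G_u$ is the sum of the pairwise non-isomorphic $H$-modules ${\mathfrak g}_{j,2}$.

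We use induction on $\dim V$. Let $V'\subset V$ be a simple submodule; $G_u$ acts trivially on it. Modulo $V'$, the map $\varphi$ is constant, with $G$-invariant value. Lift this value to an $H$-invariant $v\in V$. Then $\chi(u)=uv-v$ defines an $H$-equivariant homomorphism $G_u\to V'$. If $\chi=0$, then $\varphi-v$ is a holomorphic tensor, and is constant by the Bochner principle.

If $\chi\neq0$, it identifies $V'$ with one of the ${\mathfrak g}_{j,2}$. The affine bundle associated with $v+V'$ is then the pull-back of the bundle of torsion-free connections on $X_{j,reg}$ that preserve the form. Restricting $\varphi$ to a slice gives a holomorphic connection on $X_{j,reg}$. Its curvature vanishes by the Bochner principle, as $\Lambda^2V_j^*\otimes Lie(H_j)$ has no invariant vector. But a projective klt variety whose smooth locus has flat tangent bundle has a quasi-\'etale abelian cover (\cite{GKP}, Corollary 1.16). This is impossible for $X_j$, and the lemma follows.

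\medskip

Put $E_{k,\leq m}=\bigoplus_{m'\leq m}E_{k,m'}$. For a differential equation $\Sigma$, let $\cI_m(\Sigma)\subset E_{k,\leq m}$ be the subsheaf of functions vanishing on $\Sigma$. It is saturated, because the components of $\Sigma$ dominate the base.

\stat{Corollary 4.3}{Let $\Sigma$ be a differential equation on $\hat X$ with $\deg\cI_m(\Sigma)=0$ for all $m$. Over a generic point, $\Sigma$ contains no jet whose projections to the $X_j$ are all immersive.}

\pf{Proof:} The graded pieces of $\cI_m(\Sigma)$ are subsheaves of polystable sheaves of degree zero, and their degrees add up to zero. So each has degree zero and comes, in codimension one, from a representation of $H$. As $H$ is semisimple, $\det\cI_m(\Sigma)$ is trivial. It thus defines a section of an exterior power of $E_{k,\leq m}$, to which Lemma 4.2 applies. Hence the generic fibre of $\Sigma$, read in a chart, is stable under $G$.

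A germ of immersed curve is a coordinate axis in suitable volume-preserving, respectively Darboux, coordinates. So the jets that are immersive in each factor form one dense $G$-orbit. The fibre of $\Sigma$ cannot contain it, and the corollary follows.

\head{Application to endomorphisms:}
We consider the following situation.

\stat{$(\ast)$}{$X$ is projective and $\Q$-factorial, with canonical singularities and $K_X\equiv0$. The endomorphism $f$ has degree $>1$ and induces an \'etale map from a big open subset of $X_{reg}$ to $X_{reg}$. Every pseudo-effective divisor $M$ with $f^*M\sim M$ is numerically trivial.}

Since $f$ contracts no divisor, $(f^N)^*=(f^*)^N$ on divisors. The iterates of $f$ also satisfy $(\ast)$: if $(f^N)^*M\sim M$, consider $\sum_{i<N}(f^i)^*M$.

\stat{Lemma 4.4}{Assume $(\ast)$. If $X$ is of abelian type, $f$ lifts to an abelian quasi-\'etale cover. If $X$ is without abelian factor, an iterate of $f$ lifts to a map $\prod f_j$ on a suitable quasi-\'etale cover $\hat X=\prod X_j$.}

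\pf{Proof:} The map $f$ induces, up to conjugacy, an endomorphism of the finitely generated group $\pi_1(X_{reg})$. Let $\Pi$ be the intersection of its subgroups of index at most the degree of $A\times\prod X_j\to X$. This subgroup has finite index and is stable under every endomorphism. So $f$ lifts to the corresponding cover, which settles the first case.

In the second case, the tangent sheaf of this cover is a sum of stable, pairwise non-isomorphic foliations $T_j$. Every direct summand is a sum of some of them. The lift is \'etale in codimension one, so it permutes the $T_j$, and an iterate preserves each of them. A generic leaf of $T_j$ has fundamental group $\Pi_j=\Pi\cap\pi_1(X_{j,reg})$, and the lift is defined on a big open subset of this leaf. So the iterate preserves the normal subgroups $\Pi_j$ of $\Pi$. It therefore lifts to the cover with group $\prod\Pi_j$. That cover is a product, and the lift, which preserves each $T_j$, is a product map.

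\medskip

These covers and lifts are defined over $\kk$ when $X$ and $f$ are, since \'etale coverings and their morphisms descend.

\stat{Lemma 4.5}{Let $\hat f$ be a lift of $f$ to a finite cover $\hat X$. If $f$ satisfies (a), so does $\hat f$.}

\pf{Proof:} Let $\cK_0\subset\cK_1\subset\cdots$ be copies of $\C(X)$, embedded in one another by $f^*$. Define $\hat\cK_i\supset\cK_i$ in the same way. The degrees $[\cK_i\hat\cK_0:\cK_i]$ do not increase, so they are constant from some index $i$ on. Then $\cK_{i+N}$ and $\cK_i\hat\cK_0$ are linearly disjoint over $\cK_i$. Every conjugate of $\cK_{i+N}$ over $\cK_i$ therefore lies in a conjugate of $\hat\cK_{i+N}$ over $\hat\cK_0$. In other words, $Y(\hat f^{i+N})$ dominates $Y(f^N)$.

\stat{Proposition 4.6}{Assume $(\ast)$. Suppose either that $X$ is of abelian type, or that $X$ is without abelian factor and $f$ satisfies (a). Then $f$ has property (D).}

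\pf{Proof:} The polar divisor of an invariant rational function is fixed by $f^*$. By $(\ast)$, such a function is constant. So a very general complex orbit of $f$ is dense (\cite{AC}, Th\'eor\`eme 4.1), and no lift of $f$ has a non-constant invariant function. Xie \cite{Xi} has proved that an endomorphism of an abelian variety without such a function has property (D). This settles the first case.

In the second case, replace $f$ by an iterate that lifts to $\prod f_j$ on $\hat X=\prod X_j$. The Galois closure of a product is the product of the Galois closures. By Lemma 4.5, each $f_j$ satisfies (a). In particular $\deg f_j>1$.

Suppose that $f_j$ preserves a differential equation $\Sigma_j\subset J_k^*X_j$. The closure $\Sigma\subset J_k^*X$ of the image of $\Sigma_j\times\prod_{i\neq j}J_k^*X_i$ is a differential equation preserved by $f$. Where $f$ is \'etale, it identifies $f^*E_{k,\leq m}$ with $E_{k,\leq m}$, and $f^*\cI_m(\Sigma)\subset\cI_m(\Sigma)$. These two subsheaves are saturated and have the same rank, so they are equal. Hence
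$$M_m=\det\big(E_{k,\leq m}/\cI_m(\Sigma)\big)\quad\mbox{satisfies}\quad f^*M_m\sim M_m .$$
On a projective manifold with pseudo-effective canonical class, any quotient of a tensor power of $\Omega^1$ has pseudo-effective determinant \cite{CP}. We apply this to the graded pieces, on a resolution of $X$, and find that $M_m$ is pseudo-effective. By $(\ast)$, $M_m\equiv0$, so $\det\cI_m(\Sigma)\equiv0$. The preimage of $\Sigma$ on $\hat X$ now contradicts Corollary 4.3.

Thus each $f_j$ satisfies (a) and (b). The same argument applies to all iterates. We conclude by Corollary 2.4 and Proposition 3.1.

\medskip

By a {\it branch divisor} of $f$ we mean a prime divisor of $X$ that ramifies in the field extension defined by $f$.

\pf{Proof of Theorem 4.1:} Some multiple of $K_X$ has a nowhere vanishing section, which $f^*$ multiplies by a non-zero constant. So $f$ is \'etale wherever it is defined. A pseudo-effective $M\not\equiv0$ is ample. If $f^*M\sim M$, then $f$ acts linearly in the embedding given by a multiple of $M$, and has degree one. So $(\ast)$ holds.

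Take a Galois \'etale cover $A\times\prod X_j\to X$. The Galois group preserves the foliation spanned by the vector fields and the foliation annihilated by the $1$-forms. It thus acts on $A$ and on $\prod X_j$. If both had positive dimension, invariant ample classes on them would give two independent classes on $X$. So $X$ is of abelian type or without abelian factor.

It remains to check (a) in the second case, where $\pi_1(X)$ is finite. By the birational invariance of $\pi_1$, a non-trivial connected \'etale cover of $X$ is not birational to $X$. So $f$ has a branch divisor $B$, which is ample. Since $\pi:Y(f)\to X$ is generically Galois, each component of $\pi^*B$ is either ramified or contracted. Hence $\pi^*B$ is supported on the ramification divisor of $\pi$, which is numerically equivalent to $K_{Y(f)}$. So $Y(f)$ is of general type, and Proposition 4.6 applies.

\section{Endomorphisms of hyperk\"ahler manifolds}

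\stat{Theorem 5.1}{Let $f$ be an endomorphism of degree $>1$ of a projective irreducible hyperk\"ahler manifold $X$. Either $f$ has property (D), or there are a rational Lagrangian fibration $h:X\dasharrow T$ and $N\geq1$ with $hf^N=h$.}

We begin with a substitute for the ampleness of branch divisors. As before, $f$ is \'etale wherever it is defined, so it maps each prime divisor onto a prime divisor.

\stat{Lemma 5.2}{Let $X$ be smooth and projective, with $K_X=0$ and $H^1(X,\cO_X)=0$. For an endomorphism $f$ of $X$, one of the following holds:

1. $f$ satisfies (a);

2. $f$ preserves a foliation $\cF$ with $0\neq\cF\neq T_X$;

3. each branch divisor of $f$ is contained in a reduced divisor $D$ with $f^*D=D$.}

\pf{Proof:} Write $\pi_N:Y_N\to X$ for the Galois closure of $f^N$. There are two dominant rational maps $u,v:Y_{N+1}\dasharrow Y_N$ with $\pi_Nu=\pi_{N+1}=f\pi_Nv$. The Kodaira dimensions $\kappa(Y_N)\geq0$ are non-decreasing, hence equal to some $\kappa$ for large $N$. Both $u$ and $v$ then pull the foliation defined by the Iitaka fibration of $Y_N$ back to that of $Y_{N+1}$. These foliations are Galois-invariant, and descend to foliations $\cF_N$ on $X$. The map $u$ gives $\cF_{N+1}=\cF_N$, and $v$ gives $f^*\cF_{N+1}=\cF_N$. So 1 or 2 holds unless $\kappa=0$.

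Suppose that $\kappa=0$. Let $B$ be a branch divisor, and $\cal S$ the set of prime divisors $\Gamma$ with $f^a(\Gamma)=f^b(B)$ for some $a,b\geq0$. It suffices to show that $\cal S$ is finite, for its sum is then fixed by $f^*$.

Take finitely many $\Gamma\in\cal S$, and $N$ larger than the corresponding $a$ and $b$. Each $f^a(\Gamma)$ is then a branch divisor of $f^N$. Put $\rho=f^Np_1:Y_{2N}\to X$. On a suitable model, the $f^a\rho$ with $0\leq a\leq N$ are morphisms. They are generically Galois, and factor through $f^N$. So each component of $\rho^*\Gamma$ is contracted by $\rho$ or ramified for $f^a\rho$. The pull-backs of the volume form by these morphisms are proportional, so they vanish on all these components. Since $\kappa(Y_{2N})=0$, the sum of our divisors $\Gamma$ has Iitaka dimension zero. They are therefore linearly independent in $Pic(X)$, and their number is at most the Picard number. This proves the lemma.

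\medskip

From now on $X$ and $f$ are as in Theorem 5.1, and $q$ is the Beauville--Bogomolov form. The SYZ theorem (\cite{EM}, Theorem 1.2; \cite{O}) states that, on a compact irreducible hyperk\"ahler manifold, a multiple of any non-trivial nef line bundle with $q=0$ defines a Lagrangian fibration.

We shall use the following consequence. A pseudo-effective divisor on $X$ has a rational Zariski decomposition, whose positive part $P$ satisfies $q(P)\geq0$ \cite{Bo}. Then
\begin{equation}P=0\quad\mbox{or}\quad\kappa(X,P)>0.\label{nv}\end{equation}
Indeed, if $q(P)>0$, then $P$ is big \cite{Bo}. If $q(P)=0$ and $P\neq0$, then $P$ spans the rational N\'eron--Severi group of a very general deformation of $(X,P)$. It is nef there, hence semiample, and (\ref{nv}) follows by semicontinuity. In particular every pseudo-effective divisor on $X$ has an effective multiple.

The first step of the next proof also occurs in \cite{Xu}, Proposition 3.4.

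\stat{Lemma 5.3}{Suppose that $f^*M\sim M$ and $\kappa(X,M)>0$. Then there are a rational Lagrangian fibration $h$ and $N\geq1$ with $hf^N=h$.}

\pf{Proof:} As $f$ contracts no divisor, we may replace $M$ by the moving part of a multiple. The map $f$ acts linearly on the images of the systems $|mM|$. Since it is not birational, $M$ is not big, so $q(M)=0$. By \cite{MZ}, Theorem 1.2, $M$ becomes nef on a hyperk\"ahler birational model of $X$. A large multiple of $M$ thus defines a rational Lagrangian fibration $h:X\dasharrow T$, with $T$ normal. We have $hf=\tau h$ for a projective linear automorphism $\tau$ of $T$. We must show that $\tau$ has finite order.

The fibre of $h$ over the generic point is birational to a torsor $\cal P$ under an abelian variety $\cal A$ over $\C(T)$. The map $f$ induces a finite surjective morphism ${\cal P}\to\tau^*{\cal P}$. Call a prime divisor of $T$ {\it good} if $\cal A$ has good reduction along it and $\cal P$ has a point over an extension unramified along it. The image under $\tau$ of a good divisor is good. So $\tau$ preserves the union $\Delta$ of the finitely many other divisors. Moreover, $\cal P$ extends to a torsor under an abelian scheme over a big open subset $T^0$ of $T_{reg}\setminus\Delta$.

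If $\tau$ has infinite order, the linear algebraic group preserving $(T,\Delta)$ contains $\G_a$ or $\G_m$, acting non-trivially. Its generic orbit lies in $T^0$ and is isomorphic to $\C$ or $\C^*$. Over a finite \'etale cover of this orbit, the torsor acquires a section and a level structure. It then becomes a constant family, because the Siegel space is a bounded domain. So $X$ is uniruled, which is false.

\medskip

\pf{Proof of Theorem 5.1:} By Lemma 5.3, we may assume that no divisor class fixed by $f^*$ has positive Iitaka dimension.

\head{Reduction to $(\ast)$:}
A reduced divisor $D$ with $f^*D=D$ now has linearly independent components. So there is a largest such $D$, possibly empty. By (\ref{nv}), it equals its negative part. Let $X'$ be a $\Q$-factorial log terminal model of $K_X+\varepsilon D+\varepsilon'L$, with $L$ ample and $0<\varepsilon'\ll\varepsilon\ll1$ \cite{BCHM}. It can be constructed over $\kk$. The birational contraction $X\dasharrow X'$ contracts exactly the components of $D$. The variety $X'$ has canonical singularities and $K_{X'}=0$.

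We check $(\ast)$ for the map induced on $X'$, still denoted by $f$. It is \'etale in codimension one, since a divisor outside $D$ is mapped to a divisor outside $D$. Let $M$ be pseudo-effective on $X'$, with $f^*M\sim M$. By (\ref{nv}), some $|mM|$ is non-empty. If it had positive dimension, the strict transform of its moving part would give a class on $X$ that we have excluded. So it consists of one divisor, fixed by $f^*$. This divisor is zero by the maximality of $D$. Hence $(\ast)$ holds.

\head{The factors:}
Let $A\times\prod X_j\to X'$ be a quasi-\'etale cover as in Section 4. The $X_j$ have no reflexive $1$-forms, so the symplectic form $\sigma$ pulls back to a sum of forms on the factors. In particular all the $X_j$ are symplectic.

Suppose that a saturated subsheaf $\cF\subset T_{X'}$ pulls back to the sum of the tangent sheaves of some of the factors. Then $T_{X'}=\cF\oplus\cF^\perp$ in codimension one. The component of $\sigma$ along $\cF$ extends to a resolution of $X'$ \cite{GKKP}, hence to $X$. It is therefore a multiple of $\sigma$, so $\cF=0$ or $\cF=T_{X'}$.

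This applies to $T_A$. Indeed, on the Galois closure of the cover it is the subsheaf generated by the global vector fields, so it descends to $X'$. Thus $X'$ is of abelian type or without abelian factor. By Proposition 4.6, it remains to prove (a) in the second case. We do so by excluding cases 2 and 3 of Lemma 5.2.

\head{End of the proof:}
Let $\cF$ be a foliation preserved by $f$. On $X'$, the divisor $\det\cF^*$ is pseudo-effective \cite{CP}, and its class is fixed by $f^*$. By $(\ast)$ it is numerically trivial. The pull-back of $\cF$ is then a sum of some of the $T_{X_j}$, so $\cF=0$ or $\cF=T_{X'}$. This excludes case 2.

In case 3, all branch divisors of all iterates of $f$ lie in $D$. The Galois closures of the iterates then define quasi-\'etale covers of $X'$. They give a tower of connected quasi-\'etale Galois covers $\hat X_N\to\prod X_j$ of unbounded degree. By \cite{GKP}, Theorem 1.1, all but finitely many steps of such a tower are \'etale. These steps multiply $\chi(\cO)$ by their degree. But the Bochner principle and Hodge symmetry on a resolution give
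$$\chi(\hat X_N,\cO)=\prod_j\big(1+\tfrac12\dim X_j\big)$$
for every $N$. This excludes case 3, and proves the theorem.

\head{Remarks:}

1) Let $X$ be a simply connected irreducible Calabi--Yau manifold of any Picard number, and $f$ an endomorphism of degree $>1$. If $f^*$ fixes no non-zero pseudo-effective class in $Pic(X)$, then $f$ has property (D). Indeed, $(\ast)$ holds. Case 2 of Lemma 5.2 is excluded, as above, by the stability of $T_X$. In case 3 there would be no branch divisor, contrary to simple connectedness.

2) Hypothesis (b) is used in the proof of Theorem 2.1 only to pass from Proposition 2.2 to the conclusion. We do not know whether it can be replaced by the assumption that no iterate of $f$ preserves a non-trivial fibration.

\end{document}
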